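\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[square,authoryear]{natbib}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal H}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\af}{\mathfrak a}
\newcommand{\s}{\mathfrak s}
\newcommand{\rad}{\mathfrak r}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\proj}{\mathfrak{proj}}
\newcommand{\aff}{\mathfrak{aff}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Hom}{Hom}

\title{Nonholonomic geodesics via moving frames:\\ Cartan equivalence without the metric, and symmetry bounds}
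\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The free motions of a nonholonomic system are the geodesics of a connection on its constraint distribution $\D$, of rank $r$ on a manifold $Q^n$. Ehlers, Koiller, Montgomery and Rios asked when the geodesics of two such systems correspond under a diffeomorphism. They obtained a canonical coframe, and the symmetry bound $4$, for Engel distributions and for maps that also preserve the metric on $\D$. We remove both restrictions. First we construct a canonical coframe from the geodesics alone, parametrized or not, for \emph{every} totally nonholonomic distribution, singular points included. Then we bound the Lie algebra of vector fields preserving the unparametrized geodesics. For $r=2$ its dimension is at most $n+4$, except for three flat geometries with algebras $\mathfrak{sl}_3$, $\mathfrak{sp}_4$ and $\mathfrak g_2$, and the value $n+4$ is attained. On Engel manifolds the sharp bound is $8$, or $7$ if parameters are kept. For each $r\geq3$ the largest dimension grows exponentially with the number $n-r$ of constraints.
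\end{abstract}

\tableofcontents

\section{Introduction and outline}

Cartan proposed to classify nonholonomic systems by his method of equivalence \citep{Cartan}, and treated the distributions for which a single bracket fills the tangent space. The first case beyond these, Engel's distribution, was worked out by \cite{EKMR}. Their motivating question concerns only the trajectories of the systems. We take it up here for arbitrary distributions.

\subsection{Nonholonomic geodesics}

All objects are $C^\infty$. A \emph{nonholonomic structure} is a connected Riemannian manifold $Q^n$ with a \emph{totally nonholonomic} distribution $\D$ of rank $r\geq2$: iterated brackets of its sections span every tangent space. We write $c=n-r$ for the number of constraints. The \emph{step} is at most $s$ if brackets of length $\leq s$ suffice everywhere. This holds for some $s$ on any relatively compact open set. Structures of step at most $2$ are called \emph{strongly nonholonomic}. A point is \emph{regular} if, for each $j$, the span of the brackets of length $\leq j$ has constant dimension near it. Regular points form an open dense set; the others are \emph{singular}.

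Orthogonal projection of the Levi-Civita derivative gives a connection $\nabla$ on the bundle $\D$. A \emph{geodesic} is a curve $\gamma$ tangent to $\D$ (\emph{horizontal}) with $\nabla_{\dot\gamma}\dot\gamma=0$. A \emph{path} is a horizontal curve with $\dot\gamma\neq0$ and $\nabla_{\dot\gamma}\dot\gamma\in\R\dot\gamma$, that is, a reparametrized nonconstant geodesic. For an orthonormal frame $X_1,\dots,X_r$ of $\D$, Koszul's formula gives
\begin{equation}\label{koszul}
[X_a,X_b]\perp\D\ \text{ for all }a,b\quad\Longrightarrow\quad \nabla_{X_a}X_b=0 .
\end{equation}
In that case the geodesics are the integral curves of the constant combinations of the $X_a$.

\paragraph{Three kinds of equivalence.} A diffeomorphism between two structures is a \emph{projective equivalence} if it matches their paths, and an \emph{affine equivalence} if it matches their geodesics. It is a \emph{metric equivalence} if it preserves $\D$, the metric on $\D$, and $\nabla_XY$ for horizontal $X,Y$. Cartan's $G$-structure, which is the one used by \cite{EKMR}, encodes metric equivalence.

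Let $\proj(Q)\supset\aff(Q)$ be the Lie algebras of vector fields whose local flows are projective, respectively affine. Two connections on $\D$ have the same paths exactly when their difference $S$ satisfies $S(X,X)\in\R X$ on $\D$. So $\xi\in\proj(Q)$ if and only if, for all horizontal fields $X$,
\begin{equation}\label{killing}
[\xi,X]\ \text{is horizontal},\qquad (L_\xi\nabla)(X,X)\in\R X\ \text{ at each point},
\end{equation}
where $(L_\xi\nabla)(X,Y)=[\xi,\nabla_XY]-\nabla_{[\xi,X]}Y-\nabla_X[\xi,Y]$ is a tensor on $\D$. For $\aff(Q)$ the second condition becomes $(L_\xi\nabla)(X,X)=0$.

\paragraph{Example: the rolling penny.} An upright coin of radius one has the metric $m(dx^2+dy^2)+J\,d\theta^2+I\,d\phi^2$, and its constraint distribution has the orthonormal frame
\[
X_1=(m+I)^{-1/2}(\partial_\phi+\cos\theta\,\partial_x+\sin\theta\,\partial_y),\qquad X_2=J^{-1/2}\partial_\theta .
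\]
By (\ref{koszul}) the geodesics are the horizontal curves with $\ddot\theta=\ddot\phi=0$. They do not depend on $m,I,J$. On the other hand, $X_1$ spans the characteristic line field of this Engel distribution, so a metric equivalence preserves $X_1$ and $X_2$ up to sign. Since $\ad_{X_2}^3X_1=-J^{-1}\ad_{X_2}X_1$, it preserves $J$. Thus \emph{coins with identical geodesics need not be metrically equivalent}, and different invariants are needed to compare geodesics.

\subsection{Earlier work}

\paragraph{The metric problem.} The structure theorem of \citet[\S2.4]{EKMR} attaches to an Engel structure a coframe, unique up to $\mathbb Z_2\times\mathbb Z_2$, and so bounds the dimension of its metric symmetry algebra by $4$. The $(2,3,5)$ case is studied by \cite{EK}. For the related subriemannian problem, see \cite{BM} on Engel manifolds and \cite{Grong} on structures of constant symbol.

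\paragraph{The problem without the metric.} For $r=n$ this is classical projective geometry, where the symmetry bound is $n^2+2n$. Contact distributions are treated by \cite{Fox}. For the canonical distribution on the jet space $J^{n-2}(\R,\R)$, the paths that are graphs solve a scalar equation of order $n$. Lie's bound for the symmetries of such an equation is $n+4$ when $n\geq4$; see \cite{Olver}.

In general, the paths define a nondegenerate pseudo-product structure on the projectivization of $\D$. \cite{Tanaka} constructs a canonical frame when this structure has constant symbol. \cite{DZ} weaken the assumption to a filtration of constant rank, with prolongations of constant dimension. Their results imply that $\proj(Q)$ is finite-dimensional. They do not cover singular points, and they bound the dimension by that of a prolongation which remains to be computed; see also \cite{Kr14}. We know of no earlier bound in terms of $r$ and $n$ alone.

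\subsection{Main results}

\paragraph{Results on equivalence.} Theorem \ref{main} attaches to every nonholonomic structure of step at most $s$ a bundle $B\to Q$ with a coframe that depends only on the paths. The local diffeomorphisms preserving the coframe are exactly the lifts of the local projective equivalences. No regularity is assumed. The same holds for affine equivalence, and Cartan's metric problem is recovered by adjoining finitely many functions.

\paragraph{Results on symmetries.} Let $N(r,n)$ be the largest dimension of $\proj(Q)$ for given $r$ and $n$.
\begin{itemize}
\item For two degrees of freedom the answer is exact (Theorem \ref{ranktwo}):
\[
N(2,n)=2n+4\quad\text{if }n\in\{2,3,5\},\qquad N(2,n)=n+4\quad\text{otherwise}.
\]
Locally, only three geometries exceed $n+4$. So Lie's bound extends to all rank two distributions, with one new exception, of type $G_2$.
\item For $3\leq r\leq n$ (Theorem \ref{higher}),
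\[
(r-2)\left(r-2+7^{\lfloor (n-r+2)/8\rfloor}\right)\ \leq\ N(r,n)\ \leq\ (r^2+2r)\,4^{\,n-r}.
\]
Hence $\log N(r,n)$ is comparable to $n-r+\log r$, with absolute constants. We do not determine the base of the exponential. For Cartan's strongly nonholonomic structures, the largest dimension over all ranks is $2^{\sqrt{2n}+O(\log n)}$.
\end{itemize}

\section{Flat models: horizontal lines in Carnot groups}\label{models}

Let $\m=\m_1\oplus\dots\oplus\m_s$ be a graded Lie algebra of dimension $n$, generated by $V=\m_1$, with $\dim V=r\geq 2$. Let $G$ be its simply connected group, with identity $o$ and exponential coordinates. For $v\in V$, write $X_v$ and $R_v$ for the left and right invariant fields. Let $\delta_\varepsilon$ be the dilations and $E$ their generator. A function or vector field has \emph{degree} $k$ if $\delta_\varepsilon^*$ multiplies it by $\varepsilon^k$. Thus $X_v$ and $R_v$ have degree $-1$.

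Take $\D=\{X_v\}$ and a left invariant metric for which the $\m_j$ are orthogonal. By (\ref{koszul}) the geodesics are the lines $t\mapsto x\exp tv$, $v\in V$. We call this structure the \emph{flat model} of $\m$.

\subsection{Functions that are polynomial along lines}

Let $\E_d$ be the space of polynomials $f$ on $G$ with $X_v^{d+1}f=0$ for all $v\in V$. It is finite-dimensional by \cite{AL}, but we need an estimate.\footnote{The argument adapts the one used by \cite{Nadel} to bound multiplicities along chains of rational curves on Fano varieties. \cite{Hwang} applied that method to vector fields.} Write $\ord_xf$ for the usual order of vanishing at $x$.

\begin{lemma}\label{order}
A nonzero $f\in\E_d$ has $\ord_of\leq d(c+1)$.
\end{lemma}

\begin{proof}
Let $R$ be a product of fewer than $\ord_xf-d$ right invariant fields, taken from all of $\m$. These commute with the $X_v$, so $Rf\in\E_d$. Also $\ord_xRf>d$. The polynomial $t\mapsto (Rf)(x\exp tv)$ has degree at most $d$ in $t$, so it vanishes identically. Right invariant fields frame $G$, and therefore
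\[
\ord_{x\exp v}f\geq\ord_xf-d\qquad(v\in V).
\]
Now $\exp V$ is a submanifold of dimension $r$. If $S$ is a submanifold of dimension less than $n$, some $X_v$ fails to be tangent to $S$ at some point, since otherwise all brackets would be tangent. Near that point and $t=0$, the map $(x,t)\mapsto x\exp tv$ embeds $S\times\R$. By induction, the products $\exp v_0\cdots\exp v_c$ fill an open set. If $\ord_of>d(c+1)$, then $f$ vanishes on this set, so $f=0$.
\end{proof}

\begin{lemma}\label{components}
Let $F:G\to V$ be a polynomial map such that $X_v^2F$ takes values in $\R v$ for every $v\in V$. Then the components of $F$ lie in $\E_{s+1}$.
\end{lemma}

\begin{proof}
Extend $v\neq0$ to a basis $v,w,\dots$ of $V$, and let $f,h,\dots$ be the components of $F$. All components except $f$ are killed by $X_v^2$. The hypothesis for $v+tw$ gives $X_{v+tw}^2(h-tf)=0$, and the coefficient of $t$ reads
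\[
X_v^2f=(X_vX_w+X_wX_v)h .
\]
Use $X_v^jX_w=\sum_i\binom ji(\ad_{X_v}^iX_w)X_v^{j-i}$, in which only $i\leq s-1$ contributes. It gives $X_v^{s+1}X_wh=0$ and $X_v^sX_wX_vh=0$. Hence $X_v^{s+2}f=0$.
\end{proof}

The elements of $\E_1$ are the \emph{horizontally affine} functions. In step two they were described through the exterior algebra by \cite{LMR}; the second half of the next proof recovers what we need of that description.

\begin{lemma}\label{count}
We have $\dim\E_1\leq(r+1)4^c$. If $s\leq2$, then $\dim\E_1\leq1+r\,2^{\sqrt{2c}}$.
\end{lemma}

\begin{proof}
By Lemma \ref{order}, $f\in\E_1$ is determined by its $(c+1)$-jet at $o$. The left invariant operators of order at most $c+1$ are spanned by the $Y^\beta X_v^j$ with $|\beta|+j\leq c+1$, where $Y^\beta$ is an ordered monomial in a basis of $[\m,\m]$. Those with $j\geq2$ kill $f$. So
\[
\dim\E_1\leq\binom{2c+1}{c}+r\binom{2c}{c}\leq(r+1)4^c .
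\]

Let $s\leq2$. Evaluating derivatives at $o$ embeds $\E_1$ in the dual of $M$, the quotient of the enveloping algebra $U(\m)$ by the left ideal generated by the $v^2$, $v\in V$. Suppose $z\in M$ is killed by every $v^2$. Then $vwz=\frac12[v,w]z$ for $v,w\in V$. As $[v,w]$ is central, $v^2wz=\frac12[v,w]vz$. But $v^2w=wv^2+2[v,w]v$ gives $v^2wz=2[v,w]vz$. Hence $v^2wz=0$. By induction every $v^2$ acts as zero on $M$. So $M$ is a graded quotient of $\Lambda V$, whose part of degree two has dimension at most $c$.

The standard monomials for a monomial order form a basis of $M$ that is closed under taking divisors. They are therefore cliques in a graph with $r$ vertices and at most $c$ edges. Any nonempty subgraph has a vertex of valence at most $\sqrt{2c}$, and this vertex lies in at most $2^{\sqrt{2c}}$ of its cliques. Removing such vertices one at a time gives the bound.
\end{proof}

\subsection{The symmetry algebra of a flat model}

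Let $\p\supset\af$ be the Lie algebras of polynomial projective and affine fields of the model. Both contain $E$, so they are graded by degree. Let $\chi:G\to V$ be the projection, so that $X_v\chi=R_v\chi=v$, and put $\xi^h=\xi\chi$.

If $\xi$ preserves $\D$, then $[\xi,X_v]=X_{Av}$ for some $A:G\to\gl(V)$. Applying both sides to $\chi$ gives $Av=-X_v\xi^h$. The second condition in (\ref{killing}) becomes
\begin{equation}\label{flatkilling}
X_v^2\xi^h\in\R v\quad\text{for }\p,\qquad\qquad X_v^2\xi^h=0\quad\text{for }\af .
\end{equation}
We record four consequences.
\begin{enumerate}
\item[(a)] $A=0$ exactly when $\xi$ is right invariant. So the negative part $\p_-\cong\m$ consists of the right invariant fields, and it is generated by $\p_{-1}=\{R_v\}\cong V$. Also, the kernel of $\xi\mapsto\xi^h$ on $\p$ has dimension $c$.
\item[(b)] By (a) and Lemmas \ref{order} and \ref{components}, $\p$ is finite-dimensional. By (a) and (\ref{flatkilling}), $\dim\af\leq c+r\dim\E_1$.
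\item[(c)] If $\xi\in\p_k$, $k\geq0$, commutes with $\p_{-1}$, then it is left invariant and vanishes at $o$, so $\xi=0$. In particular $\p_0\subset\gl(V)$.
\item[(d)] We have $[R_v,\xi]^h=R_v\xi^h$. For $\zeta\in\p_1$, the functions $X_v^2\zeta^h$ and $R_v^2\zeta^h$ are constant and agree at $o$. So there is $\lambda_\zeta\in V^*$ with
\begin{equation}\label{lambda}
X_v^2\zeta^h=\lambda_\zeta(v)\,v,\qquad [R_v,[R_v,\zeta]]=\lambda_\zeta(v)\,R_v .
\end{equation}
\end{enumerate}

Let $\rad$ be the solvable radical of $\p$, a graded ideal, and let $\s=\p/\rad$. The Killing form of $\s$ shows that $\dim\s_k=\dim\s_{-k}$.

\begin{proposition}\label{radical}
We have $\rad\subset\af$ and $\dim\p\leq n+c+r\dim\E_1$.
\end{proposition}

\begin{proof}
For $\xi\in\p_k$ the function $X_v^2\xi^h$ has degree $k-1$. So $\p_k\subset\af$ when $k\leq0$.

If $\zeta\in\rad_1$, then $[R_v,\zeta]$ lies in $[\p,\rad]$, which is contained in the nilradical. So it is $\ad$-nilpotent. By (\ref{lambda}) it has the eigenvector $R_v$, with eigenvalue $-\lambda_\zeta(v)$. Hence $\lambda_\zeta=0$.

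Now let $\xi\in\rad_k$, $k\geq2$. Bracketing $k-1$ times with $\p_{-1}$ takes $\xi$ into $\rad_1$. By (d), every product of $k-1$ fields $R_w$, $w\in V$, kills $X_v^2\xi^h$. A function killed by all the $R_w$ is constant, so by induction a polynomial of degree $k-1$ with this property is zero. Thus $\rad\subset\af$.

The codimension of $\af$ in $\p$ is therefore at most $\dim\s_+=\dim\s_-\leq n$. Now use (b).
\end{proof}

\section{Nonholonomic geodesics: the equivalence problem}\label{equivalence}

Let $Q$ be a nonholonomic structure of step at most $s$. Let $V=\R^r$, with its standard inner product and basis $e_1,\dots,e_r$. We describe the projective case. For the affine case, replace $\R v$ by $0$ in (\ref{P1}) and (\ref{Ak}), and read ``geodesic'' for ``path''.

\paragraph{Outline.} We prolong the frame bundle of $\D$ in horizontal directions only, and impose no integrability conditions. The prolongations are then smooth bundles, whatever the singularities of $\D$. Brackets of length greater than $s$ supply torsion functions. After a number of prolongations depending only on $r$ and $s$, absorbing this torsion leaves no freedom, and an $e$-structure results.\footnote{The prolongations are a horizontal version of Ehresmann's semi-holonomic jets. We use the free nilpotent algebra in place of the symbol, in the spirit of the lifting method of \cite{RS}.}

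\subsection{Prolongation along the distribution}

Let $P_{-1}=Q$, and let $P_0$ be the bundle of isomorphisms $u:V\to\D_q$. The connection $\nabla$ has a $\gl(V)$-valued connection form $\omega$ on $P_0$. We write $\pi$ for each projection $P_k\to P_{k-1}$.

Let $P_1$ consist of the linear maps $p:V\to T_uP_0$ with $\pi_*\circ p=u$ and
\begin{equation}\label{P1}
\omega(p(v))\,v\in\R v\qquad\text{for all }v\in V .
\end{equation}
The map $P_0\to\D$, $u\mapsto uv$, sends $p(v)$ to the $2$-jet of a horizontal curve with velocity $uv$ and covariant acceleration $u\,\omega(p(v))v$. For $v\neq0$, condition (\ref{P1}) says that this is the $2$-jet of a path. So \emph{$P_1$ depends only on the paths}. The construction makes no further use of $\omega$ or of the metric.

For $k\geq1$, let $P_{k+1}$ consist of all linear maps $p':V\to T_pP_k$, $p\in P_k$, with $\pi_*\circ p'=p$. Put $A_0=\gl(V)$ and, for $k\geq1$,
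\begin{equation}\label{Ak}
A_k=\{\tau\in\Hom(V^{\otimes(k+1)},V):\ \tau(w\otimes v\otimes v)\in\R v\ \text{ for all }w\in V^{\otimes(k-1)},\ v\in V\}.
\end{equation}
Write $\tau_v\in A_{k-1}$ for $\tau$ with $v$ inserted in its first slot. For $k\geq1$ we have $A_{k+1}=\Hom(V,A_k)$, and $P_k\to P_{k-1}$ is an affine bundle modelled on $A_k$. Explicitly, let $\tau^\sharp$ be the vertical field on $P_k$ defined by $\tau\in A_k$; for $k=0$ this is the fundamental field. Then $(p+\tau)(v)=p(v)+\tau_v^\sharp$.

\paragraph{Total derivatives.} Regard the algebras $\F_k=C^\infty(P_k)$ as increasing by pullback, with union $\F$. For $f\in\F_k$ and $v\in V$, define $D_vf\in\F_{k+1}$ by $(D_vf)(p)=df(p(v))$. This is compatible with pullback, so $D_v$ is a derivation of $\F$. Put $D_{v_1\otimes\dots\otimes v_j}=D_{v_1}\cdots D_{v_j}$ and extend linearly. Directly from the definitions,
\begin{equation}\label{symbol}
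\tau^\sharp D_vf=\tau_v^\sharp f\quad(\tau\in A_{k+1},\ f\in\F_k,\ k\geq0),\qquad
\alpha^\sharp D_vf=D_{\alpha v}f\quad(\alpha\in A_0,\ f\in\F_{-1}).
\end{equation}

For a word $I=(a_1,\dots,a_j)$ in the letters $1,\dots,r$, of length $|I|=j$, put
\[
e_I=e_{a_1}\otimes\dots\otimes e_{a_j},\qquad \ell_I=[e_{a_1},[e_{a_2},\dots,e_{a_j}]\dots]\in V^{\otimes j}.
\]
The operator $D_{\ell_I}$ is a derivation, and it maps $\F_{-1}$ into $\F_{j-1}$. So a point $p\in P_{j-1}$ over $q$ determines a vector $Y_I(p)\in T_qQ$ by $Y_I(p)f=(D_{\ell_I}f)(p)$. Iterating (\ref{symbol}) gives
\begin{equation}\label{Yshift}
Y_I(p+\tau)=Y_I(p)+u\,\tau(\ell_I)\qquad(\tau\in A_{j-1},\ j\geq2),
\end{equation}
where $u$ is the image of $p$ in $P_0$.

\begin{lemma}\label{span}
For every $p\in P_{s-1}$ over $q$, the vectors $Y_I(p)$ with $|I|\leq s$ span $T_qQ$.
\end{lemma}

\begin{proof}
Take a local frame $X_1,\dots,X_r$ of $\D$, with iterated brackets $X_K$, and write $ue_a=\sum_b u_a^bX_b$. Then $D_{e_a}=\sum_b u_a^bX_b$ on $\F_{-1}$. If a derivation $D'$ of $\F$ equals $\sum_K g^KX_K$ on $\F_{-1}$, with $g^K\in\F$, then on $\F_{-1}$
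\[
[D_{e_a},D']=\sum u_a^bg^K[X_b,X_K]+\sum(D_{e_a}g^K)X_K-\sum(D'u_a^b)X_b .
\]
By induction, $Y_{(a_1,\dots,a_j)}$ equals $\sum u_{a_1}^{b_1}\cdots u_{a_j}^{b_j}X_{(b_1,\dots,b_j)}(q)$ plus a combination of shorter brackets at $q$. The matrix $(u_a^b)$ is invertible. So for each $j$, the $Y_I(p)$ with $|I|\leq j$ have the same span as the $X_K(q)$ with $|K|\leq j$.
\end{proof}

\subsection{Absorption of torsion}

By Lemma \ref{span}, $\sum_{|I|\leq s}Y_I\otimes Y_I$ is dual to an inner product on $T_qQ$, which depends smoothly on $p\in P_{s-1}$. Let $\vartheta:T_qQ\to V$ be the orthogonal projection onto $\D_q$ for this inner product, followed by $u^{-1}$.

For $|I|>s$, consider the $V$-valued function $\vartheta(Y_I)$ on $P_{|I|-1}$. Translation by $\tau\in A_{|I|-1}$ does not change $\vartheta$. By (\ref{Yshift}), it adds the constant $\tau(\ell_I)$ to this function. Fix an integer $\nu\geq s$, and define \emph{torsion functions} on $P_{\nu+1}$ by
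\[
T_{K,I}=D_{e_K}\big(\vartheta(Y_I)\big),\qquad |I|>s,\quad |K|+|I|=\nu+2,
\]
where $K$ may be empty. By (\ref{symbol}),
\begin{equation}\label{absorb}
T_{K,I}(p+\tau)=T_{K,I}(p)+\tau(e_K\otimes\ell_I)\qquad(\tau\in A_{\nu+1}).
\end{equation}
The last term depends neither on the point nor on the structure. This is why singular points cause no difficulty.

Let $\mathfrak f$ be the free nilpotent Lie algebra of step $s$ on $V$. From now on,
\[
\nu=s(s+1)\dim\mathfrak f .
\]

\begin{lemma}\label{injective}
If $\tau\in A_{\nu+1}$ vanishes on all the tensors $e_K\otimes\ell_I$ occurring in (\ref{absorb}), then $\tau=0$.
\end{lemma}

\begin{proof}
The $\ell_I$ with $|I|>s$ span an ideal of the free Lie algebra on $V$. So the left ideal they generate in the tensor algebra is two-sided, and the quotient is $U(\mathfrak f)$. Thus $\tau$ is a $V$-valued linear map on the part of $U(\mathfrak f)$ of degree $\nu+2$.

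Let $w\in U(\mathfrak f)$ act on the group of $\mathfrak f$ as a left invariant operator $X_w$. By the Poincar\'e--Birkhoff--Witt theorem, $(w,f)\mapsto X_wf$ is a perfect pairing between the elements of degree $j$ and the polynomials of degree $j$. So there is a $V$-valued polynomial $F$ of degree $\nu+2$ with $X_wF=\tau(w)$ for all $w$ of that degree. By (\ref{Ak}), and the same pairing in degree $\nu$, the map $X_v^2F$ takes values in $\R v$. By Lemma \ref{components}, the components of $F$ lie in $\E_{s+1}$.

The coordinates have degree at most $s$, so these components vanish at $o$ to order at least $(\nu+2)/s>(s+1)\dim\mathfrak f$. Lemma \ref{order} gives $F=0$.
\end{proof}

By (\ref{absorb}) and Lemma \ref{injective}, $\sum|T_{K,I}|^2$ is a quadratic function on each fiber of $P_{\nu+1}\to P_\nu$, with a fixed positive definite leading part. Its minimum points form a smooth section $\sigma$. This gives canonical vector fields on $P_\nu$,
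\[
Z_v(p)=\sigma(p)(v),\qquad\text{with}\quad Z_vf=D_vf\quad\text{for }f\in\F_{\nu-1}.
\]
By (\ref{P1}), the integral curves of $Z_v$, $v\neq0$, project to paths.

\subsection{The canonical $e$-structure}

\paragraph{Vertical fields.} Fix once and for all a basis of each $A_k$, $0\leq k\leq\nu$. For each basis element $\alpha\in A_k$ we construct a field $\alpha^\flat$ on $P_\nu$ that agrees with $\alpha^\sharp$ on $\F_k$, and we extend $\alpha\mapsto\alpha^\flat$ linearly. For $k=\nu$, take $\alpha^\flat=\alpha^\sharp$.

For $k<\nu$, the elements $\tau_v$ with $\tau\in A_{k+1}$ span $A_k$. This is clear if $k\geq1$. For $k=0$, let $\mu\in V^*$ and $z\in V$. Since $r\geq2$, we can choose $v\in\ker\mu$ and $\lambda\in V^*$ with $\lambda(v)=1$. Then $\tau=(\lambda\otimes\mu-\mu\otimes\lambda)\otimes z$ lies in $A_1$ and has $\tau_v=\mu\otimes z$.

Fix an expression $\alpha=\sum_i(\tau_i)_{v_i}$, independent of the structure, and by descending induction put
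\[
\alpha^\flat=\sum_i[\tau_i^\flat,Z_{v_i}] .
\]
For $f\in\F_k$ we have $\tau_i^\flat f=0$, so (\ref{symbol}) gives $\alpha^\flat f=\sum\tau_i^\sharp D_{v_i}f=\alpha^\sharp f$, as required. The fields obtained from all the bases frame the vertical bundle of $P_\nu\to Q$.

\paragraph{Transverse fields.} Let $Z_I$ denote the iterated brackets of the $Z_{e_a}$. For $|I|\leq s$ the field $Z_I$ agrees with $D_{\ell_I}$ on $\F_{-1}$, so it projects to $Y_I$. Let $L$ be the Euclidean space with coordinates $b^I$, $2\leq|I|\leq s$. By Lemma \ref{span}, the map
\[
L\to T_qQ/\D_q,\qquad b\mapsto\sum b^IY_I(p),
\]
is onto. The orthogonal complements $L_p$ of its kernels form a rank $c$ subbundle of $P_\nu\times L$. Differentiation followed by orthogonal projection is a metric connection on this subbundle. Let $B\to P_\nu$ be its bundle of orthonormal frames $(b_1,\dots,b_c)$.

Use this connection to lift the vectors
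\[
Z_{e_a},\qquad \sum_Ib_j^IZ_I\quad(1\leq j\leq c),\qquad\alpha^\flat
\]
to $B$, and add the fundamental fields of a fixed basis of $\mathfrak{so}(c)$. The result is a frame on $B$. Let $\Omega$ be the dual coframe. Our conclusions are collected in the next theorem.

\begin{theorem}\label{main}
Fix $r\geq2$, $n$ and $s$. Every nonholonomic structure of rank $r$, dimension $n$ and step at most $s$ has a canonical bundle $B\to Q$ with a smooth coframe $\Omega$, depending only on its paths. For two such structures:
\begin{enumerate}
\item[(i)] Every projective equivalence $f:Q\to\bar Q$ lifts to a diffeomorphism $\hat f:B\to\bar B$ with $\hat f^*\bar\Omega=\Omega$. Lifting respects composition and restriction to open sets. Over a point $q$, the lift depends only on the $(\nu+1)$-jet of $f$ at $q$.
\item[(ii)] Every diffeomorphism $\Phi$ between open subsets of $B$ and $\bar B$ with $\Phi^*\bar\Omega=\Omega$ is, near each point, the lift of a local projective equivalence.
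\end{enumerate}
The same holds for geodesics and affine equivalences.
\end{theorem}

\begin{proof}
(i) An equivalence preserves $\D$ and condition (\ref{P1}). Its iterated differentials therefore act on the $P_k$, and the action on $P_k$ involves $k+1$ derivatives. All later steps used only the tower of the $P_k$ and fixed data on $V$. So $\hat f$ is the induced map on $P_\nu$, with the $b_j$ left unchanged.

(ii) Part of the frame spans the vertical bundle of $B\to Q$. So $\Phi$ locally covers a diffeomorphism $f$. Through any point of $B$ over $q$, the lifted fields $Z_v$ have integral curves that project to paths, and their initial velocities are all the nonzero vectors of $\D_q$. The map $\Phi$ preserves these fields, and a path is locally determined, up to parameter, by one tangent line. Hence $f$ takes paths to paths, and so does $f^{-1}$. In the affine case the projected curves are geodesics with their parameters.

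Replacing $\Phi$ by $\hat f^{-1}\circ\Phi$, we may assume $f$ is the identity. Let $\pi_k:B\to P_k$ be the projections. For $0\leq k\leq\nu$, the point $\pi_k(b)$ is the linear map $v\mapsto(\pi_{k-1})_*Z_v(b)$. So $\pi_{k-1}\Phi=\pi_{k-1}$ implies $\pi_k\Phi=\pi_k$, and $\Phi$ covers the identity of $P_\nu$. Finally, $b_j\in L_p$ is determined by the image of $\sum b_j^IZ_I$ in $T_qQ/\D_q$. Thus $\Phi$ is the identity.
\end{proof}

\paragraph{The metric problem as a special case.} Consider on $B$ the functions $\langle ue_a,ue_b\rangle$ and $\omega(p(e_a))$, where $u$ and $p$ are the projections to $P_0$ and $P_1$. Their values at a point over $q$ determine the metric on $\D_q$ and the connection along $\D_q$. So the maps preserving $\Omega$ and these functions are, locally, the lifts of the metric equivalences.

\begin{corollary}\label{jets}
If $\xi\in\proj(Q)$ has zero Taylor series at one point, then $\xi=0$.
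\end{corollary}

\begin{proof}
It suffices to work on a connected, relatively compact open set containing the point $q$. By (i), $\xi$ lifts to a field on $B$ that commutes with the frame and vanishes over $q$. Its zero set is closed and invariant under the flows of the frame, so it contains a component of $B$. That component projects onto the base.
\end{proof}

\section{Nonholonomic geodesics: symmetry bounds}\label{symmetries}

\subsection{Comparison with the flat model}

Let $q$ be a regular point. The graded space of the bracket filtration of $T_qQ$ is a Lie algebra $\m$ as in Section \ref{models}, the \emph{symbol} at $q$. We use the nilpotent approximation theorem \citep{Bellaiche}. It identifies a neighborhood of $q$ with a neighborhood of $o$ in $G$, so that $\D$ has a frame $X_a'=X_{e_a}+(\text{terms of degree}\geq0\text{ in the Taylor series})$.

Pull the distribution and the connection back by $\delta_\varepsilon$, and use the frame $\varepsilon\,\delta_\varepsilon^*X_a'$. This frame tends to $X_{e_a}$ as $\varepsilon\to0$. Its Christoffel symbols along $\D$ are $\varepsilon\,\Gamma\circ\delta_\varepsilon$, where $\Gamma$ are those of $X_a'$, so they tend to zero. Thus the rescaled structures converge to the flat model, with all derivatives, on compact sets.

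The following comparison is of a type familiar in Tanaka's theory.\footnote{Compare \cite{Kr14}. The last part of the proof is the Moser argument for weighted Euler-like fields; see \cite{Meinrenken}.}

\begin{proposition}\label{compare}
The lowest degree terms of the Taylor series at $q$ of the fields in $\proj(Q)$ span a graded subalgebra of $\p$, of dimension $\dim\proj(Q)$. If it is all of $\p$, then $Q$ is projectively equivalent near $q$ to the flat model. The same holds for $\aff(Q)$, $\af$ and affine equivalence.
\end{proposition}

\begin{proof}
By Corollary \ref{jets}, a nonzero $\xi\in\proj(Q)$ has a lowest term $\xi_k$, of some degree $k$. The fields $\varepsilon^{-k}\delta_\varepsilon^*\xi$ satisfy (\ref{killing}) for the rescaled structures, and they converge to $\xi_k$ with all derivatives. So $\xi_k\in\p$. The lowest terms thus realize the associated graded algebra of $\proj(Q)$ inside $\p$.

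If they span $\p$, some $\xi$ has lowest term $E$. By Taylor's formula, $\eta_\varepsilon=\varepsilon^{-1}(\delta_\varepsilon^*\xi-E)$ extends smoothly to $\varepsilon=0$. It vanishes at $o$. So its time-dependent flow $\psi_\varepsilon$, with $\psi_0=\mathrm{id}$, exists near $o$ for $0\leq\varepsilon\leq1$. For $\varepsilon>0$,
\[
\frac{d}{d\varepsilon}(\delta_\varepsilon\psi_\varepsilon)=\big(\varepsilon^{-1}E+\delta_{\varepsilon*}\eta_\varepsilon\big)\circ\delta_\varepsilon\psi_\varepsilon=\varepsilon^{-1}\xi\circ\delta_\varepsilon\psi_\varepsilon .
\]
Hence $\delta_\varepsilon\psi_\varepsilon$ is $\psi_1$ followed by the flow of $\xi$ for time $\log\varepsilon$. The pullbacks of our structure by these maps therefore all have the same distribution and paths. As $\varepsilon\to0$ they converge to the flat model, so $\psi_1$ is an equivalence. The affine case is identical.
\end{proof}

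\subsection{Two degrees of freedom}

\paragraph{Example: jet spaces.} For $n\geq3$, take coordinates $x,y=y_0,\dots,y_{n-2}$ on $J^{n-2}(\R,\R)$, and put
\[
X_1=\partial_x+\sum_{i<n-2}y_{i+1}\partial_{y_i},\qquad X_2=\partial_{y_{n-2}} .
\]
Choose a metric satisfying the hypothesis of (\ref{koszul}). The paths not tangent to $X_2$ are the jets of the solutions of $y^{(n)}=0$. This equation has the $n+4$ symmetries
\begin{equation}\label{lie}
x^j\partial_y\ \ (0\leq j<n),\qquad\partial_x,\qquad x\partial_x,\qquad y\partial_y,\qquad x^2\partial_x+(n-1)xy\,\partial_y .
\end{equation}
Their prolongations satisfy (\ref{killing}) for $X\notin\R X_2$, and by continuity for all $X$.

\paragraph{Example: three exceptional models.} The free nilpotent algebras of step $1,2,3$ on two generators have dimensions $n=2,3,5$. They are the negative parts of gradings of the split algebras $\mathfrak g=\mathfrak{sl}_3$, $\mathfrak{sp}_4$, $\mathfrak g_2$, with $\mathfrak g_0=\gl(V)$ and $\mathfrak g_1\cong V^*$. In each case $\dim\mathfrak g=2n+4$, and $G$ is the open cell of a flag manifold on which $\mathfrak g$ acts preserving $\D$.

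The field $\xi$ of an element $a\in\mathfrak g$ has $\xi^h(x)=(\Ad_{x^{-1}}a)_{-1}$. So $X_v^2\xi^h=\ad_v^2(\Ad_{x^{-1}}a)_1$. Every $\gl(V)$-equivariant map $S^2V\otimes V^*\to V$ is a multiple of the contraction, and hence $\ad_v^2\mathfrak g_1\subset\R v$. By (\ref{flatkilling}), $\mathfrak g$ acts by projective fields. We call these three flat models \emph{exceptional}.

\medskip
They are the only models with more than $n+4$ symmetries.\footnote{The use of a graded Levi decomposition below follows \cite{Yatsui} and \cite{Kr26a,Kr26b}. The last of these proves an analogous bound for CR manifolds of CR dimension one.}

\begin{lemma}\label{algebra}
Let $r=2$. Then $\af=\p_-\oplus\p_0$. Either $\dim\p\leq n+4$, or the model is exceptional and $\p\cong\mathfrak g$.
\end{lemma}

\begin{proof}
Let $\zeta\in\af_1$, so that $\lambda_\zeta=0$. Jacobson's lemma says that if a matrix $S$ commutes with $[S,S']$, then $[S,S']$ is nilpotent. By (\ref{lambda}), $\ad[\zeta,R_v]$ is therefore nilpotent. Also $[[\zeta,R_v],R_w]$ is skew in $v,w$, so it equals $\det(v,w)R_z$ for some $z\in V$. The trace of $\ad[\zeta,R_v]$ on $\p_{-1}$ is then $\det(v,z)$. This vanishes for all $v$, so $z=0$, and $\zeta=0$ by (c).

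Thus $\zeta\mapsto\lambda_\zeta$ embeds $\p_1$ in $V^*$. By (c) again, $\af_k=0$ for all $k\geq1$. Proposition \ref{radical} now gives $\p_k\cong\s_k$ for $k\geq1$. There are three cases.

\emph{Case $\p_1=0$.} By (c), $\p_+=0$, and $\dim\p\leq n+4$.

\emph{Case $\dim\p_1=1$.} The line $\s_{-1}$ generates $\s_-$, so $\dim\p_+=\dim\s_-=1$. The algebra $\p_0$ preserves the image of $\p_1$ in $V^*$, so $\dim\p_0\leq3$. Again $\dim\p\leq n+4$.

\emph{Case $\dim\p_1=2$.} Here $\dim\s_{-1}=2$. A completely reducible group of automorphisms preserves some Levi subalgebra \citep{Mostow}. Applied to the dilations, this gives a graded Levi subalgebra. It contains $\p_{-1}$, and hence $\p_-$. So $\rad$ has no negative part, and $\rad=0$ by (c).

Thus $\p$ is semisimple. The centralizer $\p_0\subset\gl(V)$ of $E$ contains a Cartan subalgebra, so the rank is at most two. It equals two because $\dim\p>3$. Complexify, and choose simple roots of nonnegative degree. Their degrees are $0$ or $1$, since $\p_{-1}$ generates $\p_-$.

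Suppose both degrees are $1$. Take Chevalley generators $E_i,F_i$, and put $F=F_1+F_2\in\p_{-1}\otimes\mathbb C$. Then
\[
[F,[F,E_1]]=-2F_1-a_{12}F_2,
\]
where $a_{12}\leq0$ is a Cartan integer. This is not a multiple of $F$, contrary to (\ref{lambda}).

So one simple root has degree $0$. It follows that $\p_0=\gl(V)$ and $\dim\p=2n+4\geq8$. The semisimple algebras of rank two have dimensions $6,8,10,14$, so $n\in\{2,3,5\}$. All of $\gl(V)$ acts on $\m$ by derivations. The first three layers of the free Lie algebra on $V$ are irreducible, of dimensions $2,1,2$. Hence $\m$ is free nilpotent of step $1$, $2$ or $3$, and $\p\cong\mathfrak g$ by dimension.
\end{proof}

\begin{theorem}\label{ranktwo}
Let $Q^n$ be a nonholonomic structure of rank two. Then $\dim\proj(Q)\leq n+4$, unless $n\in\{2,3,5\}$, $\dim\proj(Q)=2n+4$, and $Q$ is projectively equivalent near every point to the exceptional model. For $n\notin\{2,3,5\}$ the bound $n+4$ is attained, and a structure attaining it is equivalent to a flat model near each regular point.
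\end{theorem}

\begin{proof}
We use two classical facts about $\mathfrak{sl}_3$, $\mathfrak{sp}_4$ and $\mathfrak g_2$. Their proper subalgebras have codimension at least $2,3,5$, and their nontrivial representations have dimension at least $3,4,7$, respectively.

Suppose $\dim\proj(Q)>n+4$. By Proposition \ref{compare} and Lemma \ref{algebra}, the model at any regular point is exceptional. The graded algebra of $\proj(Q)$ has codimension less than $n$ in $\p$, so it is all of $\p$. Hence $Q$ is equivalent to the model near each regular point. By Proposition \ref{compare}, a connected open subset of the model has no projective fields outside $\p$. So $\proj(Q)\cong\mathfrak g$.

Let $q$ be any point. If the values of the fields at $q$ do not span $T_qQ$, the isotropy subalgebra has codimension less than $n$. Then all the fields vanish at $q$. Their linear parts form a representation of dimension $n$, so these vanish too. Since $[\mathfrak g,\mathfrak g]=\mathfrak g$, repeated bracketing shows that the fields vanish to infinite order. This contradicts Corollary \ref{jets}. So $Q$ is locally homogeneous, and all its points are regular.

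The last assertion follows from (\ref{lie}), Proposition \ref{compare} and Lemma \ref{algebra}.
\end{proof}

\paragraph{Engel manifolds.} An Engel distribution has rank $2$ and growth vector $(2,3,4)$. Its flat model is the jet space example with $n=4$. Here $\p_0$ preserves the line of those $v$ with $[v,\m_2]=0$, so $\dim\p_0\leq3$ and $\dim\af\leq7$. The first seven fields in (\ref{lie}) have degree at most $0$, so they are affine. We obtain the counterpart of the bound $4$ of \cite{EKMR}.

\begin{corollary}
On an Engel manifold, $\dim\proj(Q)\leq8$ and $\dim\aff(Q)\leq7$. Both bounds are attained. Equality forces local projective, respectively affine, equivalence with the model $y''''=0$.
\end{corollary}

\paragraph{The rolling penny (continued).} Use $\theta$ as the parameter on horizontal curves, and put $u=\phi-x\cos\theta-y\sin\theta$. The constraints give $u'=x\sin\theta-y\cos\theta$ and $u''=x\cos\theta+y\sin\theta$. So $(\theta,u,u',u'')$ are jet coordinates, and $\phi=u+u''$. The paths with $\dot\theta\neq0$ are therefore the solutions of
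\[
u''''+u''=0 .
\]
Adding solutions, translating $\theta$ and scaling $u$ give six independent projective fields. This already exceeds the metric bound $4$.

\subsection{Three or more degrees of freedom}

\paragraph{Adding free coordinates.} Let $\mathcal K$ be a connected Lie group whose Lie algebra is generated by a subspace $V'$ with $[V',V']\cap V'=0$. Let $w_1,\dots,w_l$ be coordinates on $\R^l$. On $Q=\mathcal K\times\R^l$, let $\D$ be spanned by the left invariant fields of $V'$ and by the $\partial_{w_j}$. Choose a left invariant metric with $[V',V']\perp\D$. By (\ref{koszul}) the geodesics are $(g\exp tT,\ w+tw')$, with $T\in V'$.

Suppose a vector $\Psi$ in a finite-dimensional representation of $\mathcal K$ satisfies
\begin{equation}\label{square}
T^2\Psi=0\qquad\text{for all }T\in V' .
\end{equation}
For any linear form $\varphi$, the function $f(g)=\varphi(g\Psi)$ is affine in $t$ along geodesics. So $f\partial_{w_j}$ is an affine field, and so is $w_i\partial_{w_j}$. Therefore
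\begin{equation}\label{lower}
\dim\aff(Q)\geq l\,\big(l+\dim\operatorname{span}(\mathcal K\Psi)\big).
\end{equation}
We now make this span exponentially large, with $\dim V'=2$.\footnote{The vector $\Psi$ below is modelled on the free fermion realization of level one modules over twisted affine Lie algebras; see \cite{JM}. None of that theory is used in the proof.}

\begin{proposition}\label{seven}
For each $k\geq1$, the Lie algebra of $\mathcal K=SL(3,\R)^k$ is generated by a plane $V'$ for which (\ref{square}) has a solution with $\dim\operatorname{span}(\mathcal K\Psi)\geq7^k$.
\end{proposition}

\begin{proof}
Fix $0=t_0<t_1<\dots<t_k$. Let the $i$-th factor act on a space $W_i$ with basis $x_i,y_i,z_i$, and let $W_0=\R z_0$ be the trivial module. Define $X,Y$ in the Lie algebra by
\[
X:\ y_i\mapsto t_iz_i,\quad z_i\mapsto x_i,\quad x_i\mapsto0;\qquad\quad
Y:\ x_i\mapsto-t_iz_i,\quad z_i\mapsto y_i,\quad y_i\mapsto0\qquad(i\geq1),
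\]
and let $V'$ be their span.

\emph{Generation.} The bracket $[X,Y]$ multiplies $z_i$ by $2t_i$, and $x_i,y_i$ by $-t_i$. Each of $X,Y$ is a combination of $2k$ elementary matrices. These are eigenvectors of $\ad[X,Y]$, with the distinct eigenvalues $\pm3t_i$. So they all lie in the subalgebra generated by $V'$. The four that act on $W_i$ generate $\mathfrak{sl}(W_i)$.

\emph{The vector.} In the exterior algebra of $W=W_0\oplus\dots\oplus W_k$, put $\Psi=\exp\varpi$, where
\[
\varpi=\sum_{i,j\geq1}\frac{2}{t_i+t_j}\,x_i\wedge y_j+\sum_{0\leq i<j}\frac{t_i-t_j}{t_i+t_j}\,z_i\wedge z_j .
\]
Write $x=\sum x_i$, $y=\sum y_i$ and $z=\sum_{j\geq0}z_j$. For $i\geq1$ and $j\geq0$, the coefficient of $x_i\wedge z_j$ in $X\varpi$ and that of $y_i\wedge z_j$ in $Y\varpi$ both equal
\[
\frac{2t_j}{t_i+t_j}+\frac{t_i-t_j}{t_i+t_j}=1 .
\]
No other terms occur. So for $T=\alpha X+\beta Y$ and $u=\alpha x+\beta y$ we have $T\varpi=u\wedge z$. Moreover $Tz=u$ and $Tu=0$. Hence $T^2\varpi=0$ and $T\varpi\wedge T\varpi=0$. Since $T$ acts as a derivation,
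\[
T^2\Psi=(T^2\varpi+T\varpi\wedge T\varpi)\wedge\Psi=0 .
\]

\emph{The span.} Given $(d_1,\dots,d_k)\in\{0,1,2\}^k$, choose $d_0\in\{0,1\}$ so that $\sum_{i\geq0}d_i$ is even. The summands $\Lambda^{d_0}W_0\otimes\dots\otimes\Lambda^{d_k}W_k$ obtained in this way are irreducible and pairwise nonisomorphic. Their total dimension is $(1+3+3)^k=7^k$.

Let $S_1=\{i\geq0:d_i=1\}$, a set of even size, and $S_2=\{i:d_i=2\}$. The coefficient of $\bigwedge_{S_2}(x_i\wedge y_i)\wedge\bigwedge_{S_1}z_i$ in $\Psi$ is, up to sign,
\[
\det\Big(\frac{2}{t_i+t_j}\Big)_{S_2}\ \operatorname{Pf}\Big(\frac{t_i-t_j}{t_i+t_j}\Big)_{S_1}
=\prod_{i\in S_2}\frac1{t_i}\ \prod_{\substack{i<j\\ i,j\in S_2}}\Big(\frac{t_i-t_j}{t_i+t_j}\Big)^2\ \prod_{\substack{i<j\\ i,j\in S_1}}\frac{t_i-t_j}{t_i+t_j},
\]
by Cauchy's determinant formula and Schur's Pfaffian formula. This is nonzero. So the module generated by $\Psi$ maps onto each of these summands. By complete reducibility it contains a copy of each.
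\end{proof}

\begin{theorem}\label{higher}
Let $3\leq r\leq n$ and $c=n-r$.
\begin{enumerate}
\item[(i)] Every nonholonomic structure has $\dim\proj(Q)\leq(r^2+2r)4^c$. There is a left invariant one with
\[
\dim\aff(Q)\geq(r-2)\big(r-2+7^{\lfloor(c+2)/8\rfloor}\big).
\]
\item[(ii)] Every strongly nonholonomic structure has $\dim\proj(Q)\leq2n+r^2\,2^{\sqrt{2c}}$. For every $n\geq4$ there is one, of some rank, with $\dim\aff(Q)>2^{\sqrt{2n}-2}$.
\end{enumerate}
\end{theorem}

\begin{proof}
At a regular point, Propositions \ref{compare} and \ref{radical} give $\dim\proj(Q)\leq n+c+r\dim\E_1$. Both upper bounds now follow from Lemma \ref{count}, using $n+c=r+2c\leq r\,4^c$ and $n+c+r=2n$.

For the example in (i), write $c+2=8k+j$ with $0\leq j\leq7$. Take a nilpotent Lie algebra of dimension $j$ generated by two elements $X',Y'$, which may be zero. It can be abelian for $j\leq2$, and the algebra of the jet space example for $j\geq3$. Form its direct sum with $\mathfrak{sl}(3,\R)^k$. The subalgebra generated by $X+X'$ and $Y+Y'$ projects onto both summands. Its lower central series stabilizes at $\mathfrak{sl}(3,\R)^k$, so it is the whole sum.

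The plane $V'$ spanned by these two elements has $[V',V']\cap V'=0$. Otherwise it would be a nonabelian subalgebra, and hence the whole sum, whereas for $c=0$ the sum is abelian. Let the nilpotent summand act trivially on $\Lambda W$, and take $\Psi=1$ if $k=0$. Apply (\ref{lower}) with $l=r-2$, and Proposition \ref{seven}.

For the example in (ii), let $k$ be the largest integer with $k(k+1)/2<n$. Then $k\geq2$ and $k>\sqrt{2n}-2$. The free nilpotent algebra of step two on $V'=\R^k$ acts on $\Lambda\R^k$, with $V'$ acting by exterior multiplication. The vector $\Psi=1$ satisfies (\ref{square}) and generates this module, of dimension $2^k$. Apply (\ref{lower}) with $l=n-k(k+1)/2$.
\end{proof}

For $c=0$ both upper bounds reduce to the classical $n^2+2n$. That value is not a bound in the presence of constraints. The rank three structure on $SL(3,\R)^4\times\R$ has $n=33$ and more than $2401$ independent affine fields, while $n^2+2n=1155$.

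\section{Final comments}

\paragraph{The rate of growth.} For fixed $r\geq3$, Theorem \ref{higher} places the limit points of $N(r,n)^{1/n}$ between $7^{1/8}\approx1.275$ and $4$. We have not found the exact rate. Our examples contain free coordinates, and so have Cauchy characteristics. We do not know whether exponential growth occurs without them. When $\af_1=0$ at some regular point, property (c) and the proof of Proposition \ref{radical} give the much smaller bound $\dim\proj(Q)\leq2n+r^2$.

\paragraph{The size of the bundle.} The bundle $B$ is built to serve all distributions of a given rank and step at once. It is far from minimal, and $\Omega$ is not claimed to be a Cartan connection. Where their regularity assumptions hold, the constructions of \cite{Tanaka} and \cite{DZ} are better suited to computation. It would be useful to have a smaller coframe at the simplest singular points, such as those of Martinet's distribution.

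\end{document}
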